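\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the shellability of relative squeezed balls and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\maketitle

\begin{abstract}
Relative squeezed balls are differences of two of Kalai's squeezed balls. Novik and Zheng used them to produce many neighborly spheres, and Grisales G\'omez recently proved that these balls and their boundary spheres are shellable. We give a short, self-contained proof of both statements. In each case the facets are sorted lexicographically, the restriction faces are given by a closed formula, and the verification rests on one pigeonhole observation. The proof does not use induction on the dimension, and it does not assume that squeezed balls or squeezed spheres are shellable.
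\end{abstract}

\section{Introduction}

Extending a construction of Billera and Lee \cite{BL}, Kalai \cite{Kal} associated a simplicial ball to every order ideal in a certain poset of facets of the cyclic polytope. These are the \emph{squeezed balls}, and their boundaries are the \emph{squeezed spheres}. The balls were shelled by Kalai, and the spheres by Lee \cite{Lee}.

Novik and Zheng \cite{NZ} showed that if one squeezed ball lies deep enough inside another, then deleting its facets leaves a constructible ball, called a \emph{relative squeezed ball}. Constructibility does not imply shellability, even for spheres \cite{BM}, so a further argument is needed to shell these balls and their boundaries. It was supplied by Grisales G\'omez \cite[Theorems 3.12 and 4.10]{Gri}, whose proof is the only one we know of. For the spheres, it starts from Lee's theorem, generalizes Lee's shelling, and splices shellings of two squeezed spheres by means of a reversal lemma and a replacement lemma. For the balls, it defines an order and its restriction faces recursively, and then follows pairs of facets through a tower of lower-dimensional balls.

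In this paper we prove both theorems directly. For the spheres, we encode each facet as a word in $-1,0,1$ and sort the words. Lee's theorem is not needed, and for boundaries of odd-dimensional squeezed balls it comes out as a special case. For the balls, we attach to each facet a short key and sort the keys. The only combinatorial input is that $t$ pairwise non-consecutive integers in a union of $t$ consecutive pairs must occupy one pair each.

Several ideas come from earlier work. The shelling of the ball and its restriction faces are those of \cite{Gri}, and the moves that produce earlier neighbors are the pushes of \cite{Lee,Gri}. What we add for the ball is a closed form, which makes the recursion and the lemmas supporting it unnecessary. The argument for the sphere is different from that of \cite{Gri}, although the same pieces of the boundary appear there. Our words are modeled on those used by Rambau \cite[Corollary 5.9]{Ram} to order the simplices in a cyclic polytope; see also \cite[Section 2]{Dyc}. The interlacing condition in Lemma \ref{lem:interlace} is the usual test for overlap of simplices on the moment curve \cite{Ram,OT}. No result of these papers is used in the proofs.

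Section \ref{sec:prelim} collects the definitions and the pigeonhole observation. Section \ref{sec:spheres} treats the spheres (Theorem \ref{thm:sphere}), and Section \ref{sec:balls} treats the balls (Theorem \ref{thm:ball}). The last two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Chapter 8]{Zie} for background on simplicial complexes. We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, and we fix $t\ge1$ and $n\ge 2t$.

\subsection{Shellability and restriction faces}

A total order on the facets of a pure $d$-dimensional complex is a \emph{shelling} if each facet other than the first meets the union of the earlier ones in a pure $(d-1)$-dimensional complex. We use the following standard test.

\begin{lemma}[Restriction Face Criterion]\label{lem:criterion}
Suppose that the facets of a pure complex are totally ordered, and that each facet $F$ has a subset $R(F)$ such that
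\begin{enumerate}
\item[\rm(R1)] for each $x\in R(F)$, some earlier facet contains $F\setminus\{x\}$;
\item[\rm(R2)] no earlier facet contains $R(F)$.
\end{enumerate}
Then the order is a shelling.
\end{lemma}

\begin{proof}
A subset of $F$ lies in an earlier facet exactly when it lies in $F\setminus\{x\}$ for some $x\in R(F)$.
\end{proof}

The set $R(F)$ is the \emph{restriction face} of $F$. The next classical fact serves only to identify the topological type of our complexes once they have been shelled.

\begin{theorem}[\cite{DK}; see {\cite[Theorem 11.4]{Bjo}}]\label{thm:DK}
Let $\Delta$ be a shellable $d$-dimensional complex in which every $(d-1)$-face lies in at most two facets, and some $(d-1)$-face lies in only one. Then $\Delta$ is a ball.
\end{theorem}

\subsection{Paired sets}

A sequence of integers $a_1<\dots<a_t$ is \emph{sparse} if no two of its terms are consecutive. It determines the \emph{paired set}
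\[
\langle a_1,\dots,a_t\rangle=\{a_1,a_1+1\}\cup\dots\cup\{a_t,a_t+1\}\subset\mathbb Z,
\]
whose \emph{$i$th pair} is $\{a_i,a_i+1\}$. We write $\langle a_1,\dots,a_t\rangle\le_p\langle b_1,\dots,b_t\rangle$ if $a_i\le b_i$ for all $i$, and $F\pm\one$ for the translate of $F$ by $\pm1$.

\begin{lemma}[Pigeonhole]\label{lem:pigeon}
If a paired set $G$ contains a sparse sequence $x_1<\dots<x_t$, then $x_i$ lies in the $i$th pair of $G$ for every $i$. In particular,
\[
\langle x_1,\dots,x_t\rangle-\one\ \le_p\ G\ \le_p\ \langle x_1,\dots,x_t\rangle .
\]
\end{lemma}

\begin{proof}
Each of the $t$ pairs of $G$ contains at most one of the $t$ terms.
\end{proof}

A \emph{run} of a set of integers is a maximal interval contained in it. Thus the paired sets are the sets of size $2t$ whose runs all have even size. A \emph{ridge} is a set $\rho$ obtained by deleting one element from a paired set. It has exactly one run $[p,q]$ of odd size, so it lies in exactly two paired sets:
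\[
\rho^-=\rho\cup\{p-1\}\quad<_p\quad\rho^+=\rho\cup\{q+1\}.
\]

\subsection{Relative squeezed balls and spheres}

Let $\F$ be the poset of paired sets contained in $[1,n]$. For $n>2t$, these are facets of the cyclic polytope $C_{2t}(n)$. For an antichain $I$ of $\F$, let $\F(I)$ be the order ideal of $\F$ that it generates. The complex with facet set $\F(I)$ is the \emph{squeezed ball} $B(I)$. The antichain $I-\one$ consists of the sets $F-\one$ with $F\in I$ and $1\notin F$, so that
\[
\F(I-\one)=\{F\in\F: F+\one\in\F(I)\}.
\]
One writes $J\prec_p I$ if $\F(J)\subseteq\F(I-\one)$.

For the rest of the paper, fix antichains $J\prec_p I$ with $I$ non-empty, and put
\[
P=\F(I),\qquad \B=\F(I)\setminus\F(J).
\]
The \emph{relative squeezed ball} $B(I,J)$ is the $(2t-1)$-dimensional complex with facet set $\B$. The \emph{relative squeezed sphere} $S(I,J)=\partial B(I,J)$ is the complex whose facets are the ridges lying in exactly one member of $\B$. We do not assume that these are a ball and a sphere. The definitions give two properties of paired sets $F,G,H$:
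\begin{enumerate}
\item[(P1)] If $F\le_p G\le_p H$ with $F\in\B$ and $H\in P$, then $G\in\B$.
\item[(P2)] If $G\in P$, then $G\in\B$ or $G+\one\in P$.
\end{enumerate}

\section{Shellability of relative squeezed spheres}\label{sec:spheres}

We split the facets of $S(I,J)$ into two halves, and each facet into two parts $X$ and $Y$. We then determine when a part of one facet can lie in another facet, first within a half and then across the halves. The shelling follows from these two facts.

For a facet $\rho$ of $S(I,J)$, exactly one of $\rho^-$ and $\rho^+$ belongs to $\B$. We put $\rho$ in the \emph{upper half} if $\rho^-\in\B$, and in the \emph{lower half} if $\rho^+\in\B$.

\begin{lemma}\label{lem:interlace}
If $\alpha$ and $\beta$ are facets in the same half, then there are no integers $x_1<y_1<\dots<x_t<y_t$ with all $x_i\in\alpha$ and all $y_i\in\beta$.
\end{lemma}

\begin{proof}
Both sequences would be sparse, so Lemma \ref{lem:pigeon} would give
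\[
\alpha^-<_p\alpha^+\le_p\langle x_1,\dots,x_t\rangle\le_p\langle y_1,\dots,y_t\rangle-\one\le_p\beta^-<_p\beta^+ .
\]
By (P1), two upper facets would have $\alpha^+\in\B$, and two lower facets would have $\beta^-\in\B$. Both are impossible.
\end{proof}

\begin{definition}\label{def:word}
Write a facet $\rho$ of $S(I,J)$ as $[1,\ell]\cup\{u_1<u_2<\cdots\}$, where $\ell\ge0$ and $u_i\ge\ell+2$ for all $i$. The interval $[1,\ell]$ is the \emph{left set} of $\rho$. Put
\[
X(\rho)=\{u_2,u_4,\dots\},\qquad Y(\rho)=[1,\ell]\cup\{u_1,u_3,\dots\}.
\]
Give the elements of $X(\rho)$ the sign $+1$, those of $Y(\rho)$ the sign $-1$, and the other elements of $[1,n]$ the sign $0$. Read from left to right, these signs form the \emph{word} $c(\rho)$. Words are compared lexicographically.
\end{definition}

\begin{proposition}\label{prop:same}
If $\sigma$ and $\rho$ lie in the same half and $c(\sigma)<c(\rho)$, then $X(\rho)\not\subseteq\sigma$ and $Y(\sigma)\not\subseteq\rho$.
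\end{proposition}

\begin{proof}
Let $w$ be the least integer lying in exactly one of the two facets. Call that facet $\alpha$ and the other one $\beta$. The sign of an element depends only on the smaller elements of the facet, so the two words first differ at $w$. Hence either $\alpha=\sigma$ and $w\in Y(\sigma)$, or $\alpha=\rho$ and $w\in X(\rho)$. In each case $w$ witnesses one of the two claims.

Let $z_1<z_2<\cdots$ be the elements of $\beta$ greater than $w$. They lie outside the left set of $\beta$, so their signs alternate. Moreover, $z_1$ has the same sign in $\beta$ as $w$ has in $\alpha$. Indeed, both signs are $-1$ if $w$ is in the left set of $\alpha$, and otherwise $z_1$ and $w$ have the same index in Definition \ref{def:word}.

Therefore, if the other claim failed, then $z_2,z_4,\ldots$ would all lie in $\alpha$. The elements of $\beta$ below $w$ lie in both facets, and $w,z_1,z_2,\ldots$ would lie in $\alpha,\beta,\alpha,\ldots$ respectively. So the $2t$ elements of $\beta\cup\{w\}$ would alternate between the two facets, contrary to Lemma \ref{lem:interlace}.
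\end{proof}

\begin{proposition}\label{prop:opposite}
If $\rho$ and $\sigma$ are facets of $S(I,J)$ and $Y(\rho)\subseteq\sigma$, then they lie in the same half.
\end{proposition}

\begin{proof}
Write $\rho$ as in Definition \ref{def:word}. The odd numbers in $[1,\ell]$, followed by $u_1,u_3,\ldots$, form a sparse sequence $v_1<\dots<v_t$ in $Y(\rho)$. So Lemma \ref{lem:pigeon} applies to this sequence and each of the four sets $\rho^\pm,\sigma^\pm$. Put $V=\langle v_1,\dots,v_t\rangle$.

Suppose that $\ell$ is odd. Then $0\in\rho^-$, so $\rho$ is a lower facet and $V=\rho^+\in\B$. Since $\sigma^-<_p\sigma^+\le_p V$, property (P1) shows that $\sigma$ is not an upper facet.

Suppose that $\ell$ is even. Then none of the four sets contains $0$: such a set would contain $[0,\ell]$, and its pair number $\ell/2+1$ would be $\{\ell,\ell+1\}$, which misses $v_{\ell/2+1}=u_1$. Assume that one of the two facets, say $\alpha$, is upper and the other, $\beta$, is lower. As $0\notin\beta^-$ and $\beta^-<_p\beta^+\in P$, we have $\beta^-\in P\setminus\B$. Hence $\beta^-+\one\in P$ by (P2). But
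\[
\alpha^-<_p\alpha^+\le_p V\le_p\beta^-+\one,
\]
so $\alpha^+\in\B$ by (P1), a contradiction.
\end{proof}

\begin{theorem}\label{thm:sphere}
The complex $S(I,J)$ is shellable. A shelling lists the upper facets by increasing word, and then the lower facets by decreasing word. The restriction face $R(\rho)$ is $X(\rho)$ for an upper facet and $Y(\rho)$ for a lower facet.
\end{theorem}

\begin{proof}
Whenever $\sigma$ precedes $\rho$, we have
\begin{equation}\label{eq:two}
R(\rho)\not\subseteq\sigma\qquad\text{and}\qquad\sigma\setminus R(\sigma)\not\subseteq\rho .
\end{equation}
This is Proposition \ref{prop:same} if both facets are upper, and the same proposition with the names exchanged if both are lower. If $\sigma$ is upper and $\rho$ is lower, it is Proposition \ref{prop:opposite} applied in both directions. The first part of \eqref{eq:two} is (R2).

For (R1), let $x\in R(\rho)$ and $\tau=\rho\setminus\{x\}$. Each member of $\B$ containing $\tau$ has exactly two ridges containing $\tau$, and each ridge lies in at most two members of $\B$. So $\tau$ lies in an even number of facets of $S(I,J)$, and thus in a facet $\sigma\ne\rho$. Since $\rho\setminus R(\rho)\subseteq\tau\subseteq\sigma$, the second part of \eqref{eq:two} shows that $\rho$ cannot precede $\sigma$. Hence $\sigma$ precedes $\rho$.
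\end{proof}

As an example, take $I=\{1278,\,3467\}$ and $J=I-\one=\{2356\}$, with sets written as strings. Then $\B=\{1278,\,1267,\,2367,\,3467,\,3456\}$, and the shelling of $S(I,J)$ is
\[
\begin{array}{c|cccccc|cccccc}
\rho&128&278&237&347&467&456&345&356&236&178&167&126\\ \hline
R(\rho)&\emptyset&7&3&4&6&5&35&36&26&17&16&126
\end{array}
\]

\section{Shellability of relative squeezed balls}\label{sec:balls}

For $F=\langle a_1,\dots,a_t\rangle$ and $0\le j\le t$, let
\[
F^{(j)}=\langle a_1,\dots,a_j,\,a_{j+1}+1,\dots,a_t+1\rangle ,
\]
so that $F+\one=F^{(0)}>_p F^{(1)}>_p\dots>_p F^{(t)}=F$. For $F\in P$, let $m(F)$ be the least $j$ with $F^{(j)}\in P$. Since $P$ is an order ideal, $F^{(j)}\in P$ if and only if $j\ge m(F)$. For the same reason, $F\le_p G$ in $P$ implies $m(F)\le m(G)$.

\begin{definition}\label{def:key}
Let $F=\langle a_1,\dots,a_t\rangle\in\B$ and $m=m(F)$. The \emph{key} of $F$ is $\kappa(F)=(a_1,\dots,a_m,\infty)$, and we put
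\[
X_B(F)=\{a_i+1: i<m,\ a_i\ge 2i\}\ \cup\ \{a_i: i>m\}.
\]
A total order on $\B$ is \emph{admissible} if it sorts the keys in increasing lexicographic order, and $G$ precedes $F$ whenever $\kappa(G)=\kappa(F)$ and $G>_pF$.
\end{definition}

The condition $a_i\ge2i$ says that the $i$th pair of $F$ is not in a run starting at $1$. Admissible orders exist: for instance, break ties between equal keys by decreasing lexicographic order.

\begin{theorem}\label{thm:ball}
The complex $B(I,J)$ is a shellable ball. Every admissible order is a shelling, with restriction faces $X_B(F)$.
\end{theorem}

Fix an admissible order and a facet $F=\langle a_1,\dots,a_t\rangle\in\B$, and write $m=m(F)$. We check the two conditions of Lemma \ref{lem:criterion} in turn.

\subsection{Verifying the restriction face criterion: Part 1}

\begin{proposition}\label{prop:R1}
For each $x\in X_B(F)$, some $G\in\B$ precedes $F$ and contains $F\setminus\{x\}$.
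\end{proposition}

\begin{proof}
Suppose that $x=a_i$ with $i>m$. Obtain $G$ from $F$ by moving the $i$th pair, and the later pairs of its run, one step to the right. Then $G\supseteq F\setminus\{x\}$ and $F<_pG\le_pF^{(m)}$. Hence $G\in\B$ by (P1), and $m(G)\ge m$. The keys of $G$ and $F$ thus share their first $m$ entries, and the next entry of $\kappa(F)$ is $\infty$. So $\kappa(G)\le\kappa(F)$, and since $G>_pF$, the facet $G$ precedes $F$.

Suppose that $x=a_i+1$ with $i<m$ and $a_i\ge2i$. Let the run of $F$ containing $x$ begin with the $j$th pair, and obtain $G$ by moving the pairs $j,\dots,i$ one step to the left. Then $G\supseteq F\setminus\{x\}$. The run does not start at $1$ and $G<_pF$, so $G\in P$. Now $G^{(j-1)}=F^{(i)}\notin P$, so $m(G)\ge j$. In particular $G+\one\notin P$, and $G\in\B$ by (P2). The two keys first differ in place $j$, where $\kappa(G)$ has $a_j-1$ and $\kappa(F)$ has $a_j$. So $G$ precedes $F$.
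\end{proof}

\subsection{Verifying the restriction face criterion: Part 2}

\begin{proposition}\label{prop:R2}
No facet preceding $F$ contains $X_B(F)$.
\end{proposition}

\begin{proof}
Assume that $G=\langle b_1,\dots,b_t\rangle$ precedes $F$ and contains $X_B(F)$.

Suppose first that $\kappa(G)$ begins with $a_1,\dots,a_m$. Then $G$ contains all of $a_1,\dots,a_t$, so $G<_pF$ by Lemma \ref{lem:pigeon}. Hence $m(G)\le m$, and the keys are equal. But then $F$ precedes $G$, a contradiction.

Otherwise the keys first differ in a place $j\le m$. As $\kappa(G)<\kappa(F)$, we have $j\le m(G)$, $b_i=a_i$ for $i<j$, and $b_j<a_j$. The last inequality gives $a_j\ge2j$, and so $a_i\ge2i$ for all $i\ge j$. Therefore $G$ contains the sparse sequence of $t$ terms
\[
b_1,\dots,b_j,\qquad a_j+1,\dots,a_{m-1}+1,\qquad a_{m+1},\dots,a_t ,
\]
where the second and third groups may be empty. Lemma \ref{lem:pigeon} gives
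\[
b_i\le a_{i-1}+1<a_i\quad(j<i\le m),\qquad\qquad b_i\le a_i\quad(i>m).
\]
Together with $b_j<a_j$, this says that $G^{(j-1)}\le_pF^{(m)}\in P$. So $m(G)\le j-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Propositions \ref{prop:R1} and \ref{prop:R2} give the shelling. Each ridge lies in at most two facets. If $F=\langle a_1,\dots,a_t\rangle\in I$, then $F$ is maximal in $P$. So $F\in\B$ by (P2), and the ridge $F\setminus\{a_t\}$ lies in no other facet, because $F^{(t-1)}\notin P$. By Theorem \ref{thm:DK}, the complex $B(I,J)$ is a ball, and hence its boundary $S(I,J)$ is a sphere.
\end{proof}

We end by checking that the particular order named in \cite[Theorem 4.10]{Gri} is covered as well.

\begin{remark}
The order $<_B$ of \cite[Definition 4.7]{Gri} is defined as follows. The facets in $\F(I-\one)$ come last, in the reverse of an arbitrary linear extension of $\le_p$. The other facets are sorted by their minimum. Two of them with the same first pair $\{k,k+1\}$ are compared recursively: one deletes that pair, replaces $P$ by $\{F\setminus\{k,k+1\}:F\in P,\ \min F=k\}$, and translates the vertex set to start at $1$.

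Now $F\in\F(I-\one)$ exactly when $\kappa(F)=(\infty)$. For any other facet, the key begins with $\min F$, and the recursive step deletes this first entry and translates the rest. Unwinding the recursion shows that $<_B$ is admissible, so it is a shelling by Theorem \ref{thm:ball}.

Finally, $|X_B(F)|\le t$, with equality only if $m(F)=0$, that is, $F\in\F(I-\one)$. Since $h_i$ counts the restriction faces of size $i$, we recover the fact \cite{NZ,Gri} that $h_i(B(I,J))=0$ for $i>t$, and also for $i=t$ when $J=I-\one$.
\end{remark}

\end{document}
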